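\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sym}{\mathcal{S}}

\begin{document}

\title{\bf Hoeffding decompositions and affine prediction:\\
a short proof of a theorem of El-Dakkak, Peccati and Pr\"unster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El-Dakkak, Peccati and Pr\"unster exhibited, on every finite set with at least three points, a family of Hoeffding decomposable exchangeable sequences that are neither i.i.d.\ nor P\'olya. We give a short and self-contained proof of their theorem, for all numbers of colors and all values of the parameters. The predictive probabilities of these sequences are affine in the color counts, so that averaging out the last observation never increases the number of observations on which a term of a statistic depends. This replaces all the combinatorial computations of the original argument. We also show that affine prediction is necessary for decomposability when every finite word has positive probability.
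\end{abstract}

\section{Introduction and framework}

\subsection{Overview}

Let $\X=\{X_n:n\geq1\}$ be an exchangeable sequence with values in a finite set $D=\{d_1,\dots,d_K\}$. One calls $\X$ \textit{Hoeffding decomposable} when its symmetric statistics split into mutually orthogonal $U$-statistics with completely degenerate kernels (see Definition \ref{d:hd}).

For i.i.d.\ observations this property goes back to Hoeffding [1948]. Its study for general exchangeable sequences began with Peccati [2004], who proved it equivalent, under a non-triviality assumption, to a condition called \textit{weak independence}, and verified that condition for P\'olya sequences. El-Dakkak and Peccati [2008] then showed that, for $K=2$, every non-deterministic decomposable sequence is i.i.d.\ or P\'olya. Their work raised the following question.

\begin{quote}
{\bf Problem A:} {\sl Does the same dichotomy hold when $K\geq3$?}
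\end{quote}

El-Dakkak, Peccati and Pr\"unster [2014] answered it in the negative, by means of a family of sequences modeled on an urn of Hill, Lane and Sudderth [1987]. Their result is Theorem \ref{t:main} below. Their proof, which is the only earlier one known to us, starts from the equivalence with weak independence. It constructs an explicit basis of the degenerate kernels and combines it with a symmetrization formula, so as to turn weak independence into a system of alternating multinomial identities. These are then checked, in detail for $K=3$, using Vandermonde's convolution and an identity for ratios of Beta functions drawn from El-Dakkak and Peccati [2008].

The proof given here needs none of these ingredients, and treats all $K$ at once. It rests on one observation. Suppose that the conditional law of $X_{m+1}$ given the past is a sum of terms, each involving a single past observation. Then averaging out $X_{m+1}$ trades it, term by term, for one earlier variable. By repeating the trade, a function of fewer than $k$ observations becomes a sum of functions of fewer than $k$ of the variables $X_1,\dots,X_k$, and a degenerate kernel evaluated at $X_1,\dots,X_k$ is orthogonal to all of those. A dimension count completes the argument.

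Several related ideas should be credited. Linearity of prediction was used by Diaconis and Ylvisaker [1979] to characterize conjugate priors, and El-Dakkak and Peccati [2008] pointed out the link between that work and their two-color classification. The fact that the conditional expectations attached to such models do not raise the degree of a polynomial is familiar from the spectral analysis of Gibbs samplers (Diaconis, Khare and Saloff-Coste [2008]) and from moment computations for urns (see e.g.\ Janson and Pouyanne [2018]). Lemma \ref{l:key} applies a version of this principle to Hoeffding decompositions. Finally, the uniqueness of kernels and the dimension of the space of degenerate kernels already appear in El-Dakkak and Peccati [2008]; we reprove the little that we need.

\subsection{Exchangeability}\label{ss:ex}

Write $[n]=\{1,\dots,n\}$ and, for a finite set $I$ of positive integers, let $\X_I=(X_i:i\in I)$, listed by increasing index. The sequence $\X$ is \textit{exchangeable} if its law is unchanged by finite permutations of the indices. By de Finetti's theorem (see Aldous [1985]), there is then exactly one probability measure $\gamma$ on the simplex $\{\theta\in[0,1]^K:\theta_1+\dots+\theta_K=1\}$ such that
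\begin{equation}\label{e:df}
\Prob(\X_{[n]}=\mathbf{x})=\int\theta_1^{z_1}\cdots\theta_K^{z_K}\,\gamma(\mathrm{d}\theta),
\qquad n\geq1,\quad \mathbf{x}\in D^n,
\end{equation}
where $z_j$ counts the occurrences of $d_j$ in $\mathbf{x}$. The sequence is i.i.d.\ when $\gamma$ is a point mass. It is a \textit{P\'olya sequence} when $\gamma$ is a Dirichlet law, that is, when $\gamma$ has a density on the simplex proportional to $\prod_j\theta_j^{a_j-1}$ for some $a_1,\dots,a_K>0$.

\subsection{Hoeffding decomposability}

Let $\Sym_k$ be the finite-dimensional space of symmetric real functions (\textit{kernels}) on $D^k$, with $\Sym_0=\mathbb{R}$. For $0\leq k\leq n$ and $\varphi\in\Sym_k$, put
\[
U_n\varphi=\sum_{I\subseteq[n],\ |I|=k}\varphi(\X_I),
\qquad SU_k(\X_{[n]})=\{U_n\varphi:\varphi\in\Sym_k\}.
\]
These spaces carry the inner product $\E(FG)$. They increase with $k$: if $\varphi\in\Sym_k$ is the sum of the values of $\psi\in\Sym_{k-1}$ on the $k$ subvectors of length $k-1$, then $U_n\varphi=(n-k+1)U_n\psi$. The \textit{symmetric Hoeffding spaces} are $SH_0(\X_{[n]})=\mathbb{R}$ and
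\[
SH_k(\X_{[n]})=SU_k(\X_{[n]})\cap SU_{k-1}(\X_{[n]})^{\perp},\qquad 1\leq k\leq n.
\]
Their orthogonal sum is $SU_n(\X_{[n]})$, the space of all symmetric statistics of $\X_{[n]}$.

A kernel $\varphi\in\Sym_k$, $k\geq1$, is \textit{completely degenerate} if $\E(\varphi(\X_{[k]})\mid X_2,\dots,X_k)=0$ a.s.; for $k=1$ this means $\E\varphi(X_1)=0$. Denote the space of such kernels by $\Xi_k$. By symmetry and exchangeability, any one of the $k$ variables may play the role of $X_1$. Hence, for $\varphi\in\Xi_k$ and any real function $g$,
\begin{equation}\label{e:deg}
\E\big(\varphi(\X_I)\,g(\X_J)\big)=0\qquad\text{whenever } |I|=k \text{ and } J\subsetneq I.
\end{equation}

\begin{definition}[Peccati, 2004]\label{d:hd}{\rm
An exchangeable sequence $\X$ is \textit{Hoeffding decomposable} if, for all $n\geq2$, $1\leq k\leq n$ and $\varphi\in\Sym_k$,
\[
U_n\varphi\in SH_k(\X_{[n]})\quad\Longleftrightarrow\quad\varphi\in\Xi_k.
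\]}
\end{definition}

\subsection{Plan}

The sequences under study and the main theorem are presented in Section \ref{s:class}. In Section \ref{s:char} we relate decomposability to affine prediction, and in Section \ref{s:proof} we deduce the theorem.

\section{The Hill--Lane--Sudderth class of exchangeable sequences}\label{s:class}

Fix $K\geq3$, real numbers $\pi,\nu>0$, and $\alpha_1,\dots,\alpha_{K-2}>0$ with sum less than $1$. Set $\alpha_{K-1}=1-\alpha_1-\dots-\alpha_{K-2}$. Following El-Dakkak, Peccati and Pr\"unster [2014], we call $\X$ an $HLS_K(\pi,\nu,\alpha_1,\dots,\alpha_{K-2})$ \textit{sequence} if it is exchangeable and its de Finetti measure $\gamma$ is the law of
\begin{equation}\label{e:hls}
\big(W,\ \alpha_1(1-W),\ \dots,\ \alpha_{K-1}(1-W)\big),\qquad W\sim\mathrm{Beta}(\pi,\nu).
\end{equation}
The three-color urn of Hill, Lane and Sudderth [1987, p.~1591] is the case $HLS_3(1,2,\frac12)$. Substituting (\ref{e:hls}) into (\ref{e:df}) gives, with $B$ the Beta function,
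\begin{equation}\label{e:prob}
\Prob(\X_{[n]}=\mathbf{x})=\frac{B(\pi+z_1,\ \nu+n-z_1)}{B(\pi,\nu)}\prod_{j=2}^K\alpha_{j-1}^{z_j}.
\end{equation}

\begin{theorem}[El-Dakkak, Peccati and Pr\"unster, 2014]\label{t:main}
Whatever the integer $K\geq3$ and the parameters chosen above, an $HLS_K(\pi,\nu,\alpha_1,\dots,\alpha_{K-2})$ sequence is Hoeffding decomposable. It is not i.i.d., and it is not a P\'olya sequence.
\end{theorem}

\section{A predictive characterization of Hoeffding decomposability}\label{s:char}

\subsection{Framework}

In this section $\X$ is any $D$-valued exchangeable sequence such that
\begin{equation}\label{e:pos}
\Prob(\X_{[n]}=\mathbf{x})>0\qquad\text{for all } n\geq1 \text{ and } \mathbf{x}\in D^n.
\end{equation}
We say that $\X$ has \textit{affine prediction} if, for each $m\geq1$, there is a function $r_m:D^2\to\mathbb{R}$ with
\begin{equation}\label{e:aff}
\Prob(X_{m+1}=y\mid\X_{[m]})=\sum_{i=1}^m r_m(X_i,y),\qquad y\in D.
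\end{equation}
Since a constant can be shared among the $m$ summands, this says precisely that each predictive probability is an affine function of the color counts of $\X_{[m]}$.

\subsection{Two lemmas}

The first lemma is the heart of the proof. It extends (\ref{e:deg}) to sets $J$ that need not lie inside $I$.

\begin{lemma}\label{l:key}
Assume that $\X$ has affine prediction, and let $\varphi\in\Xi_k$. Then
\[
\E\big(\varphi(\X_I)\,g(\X_J)\big)=0
\]
for all index sets with $|J|<|I|=k$ and all real functions $g$.
\end{lemma}

\begin{proof}
By exchangeability we may take $I=[k]$. We prove, by induction on $m\geq k$, that the claim holds for all $J\subseteq[m]$ with $|J|<k$ and all $g$. The case $m=k$ is (\ref{e:deg}).

For the passage from $m$ to $m+1$, we need only consider $J=J'\cup\{m+1\}$ with $J'\subseteq[m]$. Conditioning on $\X_{[m]}$, which determines $\varphi(\X_{[k]})$, and using (\ref{e:aff}), we get
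\[
\E\big(\varphi(\X_{[k]})\,g(\X_{J'},X_{m+1})\big)
=\sum_{i=1}^m\E\Big(\varphi(\X_{[k]})\sum_{y\in D}g(\X_{J'},y)\,r_m(X_i,y)\Big).
\]
The inner sum is a function of $\X_{J'\cup\{i\}}$, and $J'\cup\{i\}$ is a subset of $[m]$ with at most $|J|<k$ elements. So each of the $m$ expectations vanishes by the induction hypothesis.
\end{proof}

The second lemma says that a $U$-statistic determines its kernel.

\begin{lemma}\label{l:inj}
For $0\leq k\leq n$, the linear map $U_n$ is injective on $\Sym_k$.
\end{lemma}

\begin{proof}
Let $\varphi\neq0$. Among the $\mathbf{x}\in D^k$ with $\varphi(\mathbf{x})\neq0$, choose one with as many entries $d_1$ as possible, and append $n-k$ copies of $d_1$ to obtain $\mathbf{x}'\in D^n$. A subvector of $\mathbf{x}'$ of length $k$ is either a rearrangement of $\mathbf{x}$, or contains more entries $d_1$ than $\mathbf{x}$, in which case $\varphi$ vanishes on it. Thus $U_n\varphi$ is a positive multiple of $\varphi(\mathbf{x})$ on the event $\{\X_{[n]}=\mathbf{x}'\}$, which has positive probability by (\ref{e:pos}).
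\end{proof}

\subsection{The characterization}

Only the sufficiency part of the next statement is used for Theorem \ref{t:main}. We include necessity because it shows that nothing is lost by working with (\ref{e:aff}).

\begin{theorem}\label{t:char}
An exchangeable sequence satisfying (\ref{e:pos}) is Hoeffding decomposable if and only if it has affine prediction.
\end{theorem}

\begin{proof}[Proof of sufficiency]
Fix $1\leq k\leq n$. If $\varphi\in\Xi_k$ and $\psi\in\Sym_{k-1}$, then Lemma \ref{l:key} shows that every term of $U_n\varphi$ is orthogonal to every term of $U_n\psi$. Therefore
\begin{equation}\label{e:incl}
U_n(\Xi_k)\subseteq SH_k(\X_{[n]}).
\end{equation}
Now $\Xi_k$ is the null space of the map $\varphi\mapsto\E(\varphi(\X_{[k]})\mid(X_2,\dots,X_k)=\cdot\,)$, which is linear and, by exchangeability, sends $\Sym_k$ into $\Sym_{k-1}$. Using Lemma \ref{l:inj} for the two equalities, we find
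\[
\dim U_n(\Xi_k)=\dim\Xi_k\ \geq\ \dim\Sym_k-\dim\Sym_{k-1}=\dim SH_k(\X_{[n]}).
\]
So (\ref{e:incl}) is an equality. As $U_n$ is injective on $\Sym_k$, it follows that $U_n\varphi\in SH_k(\X_{[n]})$ exactly when $\varphi\in\Xi_k$.
\end{proof}

\begin{proof}[Proof of necessity]
Let $\X$ be decomposable, and fix $y\in D$ and $m\geq1$. By exchangeability, $P=\Prob(X_{m+1}=y\mid\X_{[m]})$ is a symmetric statistic of $\X_{[m]}$. We must show that $P\in SU_1(\X_{[m]})$, that is, that $P$ is orthogonal to $SH_k(\X_{[m]})$ for $2\leq k\leq m$.

An element of $SH_k(\X_{[m]})$ has the form $U_m\varphi$ with $\varphi\in\Xi_k$. Put $c=\E(\varphi(\X_{[k]})\mathbf{1}_{\{X_{k+1}=y\}})$. By decomposability, $U_{k+1}\varphi$ is orthogonal to $SU_{k-1}(\X_{[k+1]})$, which contains $\sum_{i=1}^{k+1}\mathbf{1}_{\{X_i=y\}}$ since $k\geq2$. Expand this orthogonality relation into terms $\E(\varphi(\X_I)\mathbf{1}_{\{X_i=y\}})$. Those with $i\in I$ vanish by (\ref{e:deg}), and the other $k+1$ all equal $c$. Hence $c=0$, and
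\[
\E(P\,U_m\varphi)=\E\big(\mathbf{1}_{\{X_{m+1}=y\}}\,U_m\varphi\big)=\binom{m}{k}c=0,
\]
as required.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $\X$ be an $HLS_K(\pi,\nu,\alpha_1,\dots,\alpha_{K-2})$ sequence. Formula (\ref{e:prob}) shows that (\ref{e:pos}) holds. Let $N_m=\sum_{i=1}^m\mathbf{1}_{\{X_i=d_1\}}$. Dividing (\ref{e:prob}) for $n=m+1$ by (\ref{e:prob}) for $n=m$, and using $B(a+1,b)=\frac{a}{a+b}B(a,b)$ and its symmetric counterpart, we obtain
\begin{align*}
\Prob(X_{m+1}=d_1\mid\X_{[m]})&=\frac{\pi+N_m}{\pi+\nu+m},\\
\Prob(X_{m+1}=d_j\mid\X_{[m]})&=\alpha_{j-1}\,\frac{\nu+m-N_m}{\pi+\nu+m},\qquad 2\leq j\leq K.
\end{align*}
These expressions are affine in $N_m$. Thus $\X$ has affine prediction, and it is Hoeffding decomposable by the sufficiency part of Theorem \ref{t:char}.

By (\ref{e:hls}), the de Finetti measure of $\X$ has no atoms and is carried by a line segment, whereas the simplex has dimension $K-1\geq2$. It is therefore neither a point mass nor a Dirichlet law. Since the de Finetti measure is unique, $\X$ is neither i.i.d.\ nor P\'olya.\ \rule{0.5em}{0.5em}

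\begin{remark}{\rm
The same argument covers more sequences. Take $a>0$, a strictly positive probability $\mu$ on $D$, and a partition of $D$, with $C(x)$ denoting the block that contains $x$. Let $X_1$ have law $\mu$ and
\[
\Prob(X_{m+1}=y\mid\X_{[m]})=\frac{a\,\mu(y)+\sum_{i=1}^m\mu\big(y\mid C(X_i)\big)}{a+m}.
\]
These sequences are known to be exchangeable: they are the kernel based Dirichlet sequences of Berti, Dreassi, Leisen, Pratelli and Rigo [2023] on a finite set (see also Sariev and Savov [2023]). They satisfy (\ref{e:pos}) and (\ref{e:aff}), so they are all Hoeffding decomposable. A single block gives i.i.d.\ sequences, the partition into singletons gives P\'olya sequences, and the two blocks $\{d_1\}$ and $\{d_2,\dots,d_K\}$ give the $HLS_K$ sequences.
}
\end{remark}

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\small
\item Aldous, D.J. [1985]. Exchangeability and related topics. \textit{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIII--1983}, Lecture Notes in Math.\ 1117, Springer, 1--198.

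\item Berti, P., Dreassi, E., Leisen, F., Pratelli, L. and Rigo, P. [2023]. Kernel based Dirichlet sequences. \textit{Bernoulli} {\bf 29}. arXiv:2106.00114.

\item Diaconis, P., Khare, K. and Saloff-Coste, L. [2008]. Gibbs sampling, exponential families and orthogonal polynomials. \textit{Statist.\ Sci.} {\bf 23}, 151--178.

\item Diaconis, P. and Ylvisaker, D. [1979]. Conjugate priors for exponential families. \textit{Ann.\ Statist.} {\bf 7}, 269--281.

\item El-Dakkak, O. and Peccati, G. [2008]. Hoeffding decompositions and urn sequences. \textit{Ann.\ Probab.} {\bf 36}, 2280--2310.

\item El-Dakkak, O., Peccati, G. and Pr\"unster, I. [2014]. Exchangeable Hoeffding decompositions over finite sets: a characterization and counterexamples. \textit{J.\ Multivariate Anal.} {\bf 131}, 51--64. Our description of their proof follows arXiv:1205.5138, where the main result is Theorem~2.3.

\item Hill, B.M., Lane, D. and Sudderth, W. [1987]. Exchangeable urn processes. \textit{Ann.\ Probab.} {\bf 15}, 1586--1592.

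\item Hoeffding, W. [1948]. A class of statistics with asymptotically normal distribution. \textit{Ann.\ Math.\ Statist.} {\bf 19}, 293--325.

\item Janson, S. and Pouyanne, N. [2018]. Moment convergence of balanced P\'olya processes. \textit{Electron.\ J.\ Probab.} {\bf 23}. arXiv:1606.07022.

\item Peccati, G. [2004]. Hoeffding-ANOVA decompositions for symmetric statistics of exchangeable observations. \textit{Ann.\ Probab.} {\bf 32}, 1796--1829.

\item Sariev, H. and Savov, M. [2023]. Characterization of exchangeable measure-valued P\'olya urn sequences. arXiv:2305.10083.
\end{list}

\end{document}
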